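\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\kk}{\mathbb K}
\newcommand{\tens}{\otimes}
\newcommand{\ptens}{\widehat{\otimes}_\pi}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhi}{\varphi}
\newcommand{\xxx}{X_1,\dots,X_n}
\newcommand{\xpx}{X_1\times\dots\times X_n}
\newcommand{\glip}{\gamma_2^{Lip}}

\newtheorem*{theomain}{Sharp Kwapie\'n Type Characterization}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}

\title[Multilinear and Metric Factorizations]{Multilinear and Metric Factorizations through Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Kwapie\'n type characterization of the $n$-linear operators that factor through a Hilbert space can be replaced by its metric counterpart, or by the linear criterion in each variable. This is possible exactly when all the factors of the domain are isomorphic to Hilbert spaces or at most one of them is infinite dimensional. If $n-1$ factors have dimensions $d_1,\dots,d_{n-1}$, the optimal constant between the multilinear and the metric norms is $\sqrt{d_1\cdots d_{n-1}}$. If one factor is $\ell_2$, the metric norm controls the multilinear one no better than the operator norm does. In particular, the two questions raised by Fern\'andez-Unzueta and Garc\'ia-Hern\'andez have negative answers.
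\end{abstract}
\maketitle

\section{Introduction}

Factorization of a linear operator through a Hilbert space is detected by an inequality on dominated finite sequences \cite{LP,kwapien,pisier}. This criterion has two extensions that apply to a bounded multilinear operator $T:\xpx\to Y$. Both involve the Lipschitz map
$$f_T(x^1\tens\dots\tens x^n)=T(x^1,\dots,x^n),$$
defined on the cone $\Sigma$ of decomposable tensors with the metric of the projective norm $\pi$.

The first one is metric. Ch\'avez-Dom\'inguez \cite{chavez} gave a Kwapie\'n type description of the maps that factor, by means of two Lipschitz maps, through a subset of a Hilbert space. The corresponding norm is denoted by $\glip$. The second one is due to Fern\'andez-Unzueta and Garc\'ia-Hern\'andez \cite{FG}. In their terminology, $T$ factors through a Hilbert space if $T=B\circ A$, where $A$ is a bounded multilinear operator into a Hilbert space and $B$ is Lipschitz on the image of $A$. The infimum of $\|A\|\,Lip(B)$ is denoted by $\Gamma(T)$. Their main theorem \cite[Th.~3.3]{FG} identifies $\Gamma(T)$ with the least $C$ such that
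\begin{equation}\label{FG}
\sum_i\|f_T(p_i)-f_T(q_i)\|^2\le C^2\sum_j\pi(s_j-t_j)^2
\end{equation}
for all finite sequences in $\Sigma$ that satisfy
$$\sum_i|f_\fhi(p_i)-f_\fhi(q_i)|^2\le\sum_j|f_\fhi(s_j)-f_\fhi(t_j)|^2$$
for every bounded multilinear form $\fhi$.

One always has $\glip(f_T)\le\Gamma(T)$. In \cite[Subsection 2.2]{FG} it is asked whether equality holds (Question 1), and whether $\glip(f_T)<\infty$ at least implies $\Gamma(T)<\infty$ (Question 2). For linear operators both answers are affirmative, by differentiation; see \cite{chavez,JMS}. For $p$-summing norms over the reals, the analogous equality holds for linear operators \cite{FJ}, for multilinear operators \cite{FU23} and for polynomials \cite{FU24}. We know of no earlier answer to either question for $\Gamma$.

We find the exact range in which the hypothesis \eqref{FG} can be weakened to the metric one, and the optimal constant. In that range an even weaker hypothesis suffices. Let $\gamma^k(T)$ be the supremum of the linear factorization norms $\gamma_2$ of the operators $X_k\to Y$ obtained from $T$ by fixing norm one vectors in the other variables. Our main result collects Theorems \ref{onevariable}, \ref{lower} and \ref{dichotomy} and Corollary \ref{sharp}.

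\begin{theomain}
Let $n\ge2$ and let $\xxx$ be nonzero real or complex Banach spaces.
\begin{itemize}
\item[a)] The following are equivalent:
\begin{itemize}
\item[i)] $\glip(f_T)<\infty$ implies $\Gamma(T)<\infty$, for all $Y$ and $T$.
\item[ii)] $\max_k\gamma^k(T)<\infty$ implies $\Gamma(T)<\infty$, for all $Y$ and $T$.
\item[iii)] Every $X_k$ is isomorphic to a Hilbert space, or at most one $X_k$ is infinite dimensional.
\end{itemize}
\item[b)] If $d_k=\dim X_k<\infty$ for $k<n$, then
$$\gamma^n(T)\le\glip(f_T)\le\Gamma(T)\le\sqrt{d_1\cdots d_{n-1}}\;\gamma^n(T).$$
If $X_k=\ell_1^{d_k}$ for $k<n$ and $X_n$ is any infinite dimensional space, the supremum of $\Gamma(T)/\glip(f_T)$ is exactly $\sqrt{d_1\cdots d_{n-1}}$.
\item[c)] If $X_n$ is an infinite dimensional Hilbert space, then
$$\sup\{\,\Gamma(T)\mid\glip(f_T)\le1\,\}=\sup\{\,\Gamma(T)\mid\|T\|\le1\,\}.$$
\end{itemize}
\end{theomain}

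Thus Question 2 has a negative answer on $X\times\ell_2$ for every $X$ not isomorphic to a Hilbert space. Question 1 has a negative answer even on $\ell_2\times\ell_2$, where the best constant is $\sqrt2$ (Corollary \ref{isometric}). We also observe that, for arbitrary spaces, one may take $t_j=0$ in \eqref{FG} without changing $C$, and we show that one may not take $q_i=0$.

The main construction repeats a finite list of bilinear forms along many almost orthogonal planes of a Hilbert space. The planes are equidistributed, so a multilinear factorization has to account for all the forms at once. A single vector, however, has a large projection on only a few planes, and a Lipschitz map can select these.

Section 2 introduces the constant that compares the two norms and examines the canonical multilinear map. Section 3 contains the positive results. The construction just described occupies Section 4, and in Section 5 we use it to prove optimality.

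\subsection{Notation and Preliminaries}

Throughout, $n\ge2$, the scalar field $\kk$ is $\mathbb R$ or $\mathbb C$, and the spaces $X_k$ are nonzero. Hilbertian norms, including Hilbert tensor norms, are written $|\cdot|$. Inner products are linear in the first variable. We write $\widetilde T$ for the linearization of $T$ on $X_1\ptens\dots\ptens X_n$, and $\Sigma-\Sigma$ for the set of differences of decomposable tensors. Directly from the definitions,
\begin{align}
\Gamma(T)&=\inf\{\,\|A\|\;\mid\;\|\widetilde Tu\|\le|\widetilde Au|\ \text{ for } u\in\Sigma-\Sigma\,\},\label{defG}\\
\glip(f_T)&=\inf\{\,Lip(F)\;\mid\;\|\widetilde T(p-q)\|\le|F(p)-F(q)|\ \text{ for } p,q\in\Sigma\,\}.\label{defL}
\end{align}
Here $A$ is multilinear, $A$ and $F$ take values in Hilbert spaces, and $\inf\emptyset=\infty$.

For finite families in a Banach space $Z$, we write $(u_i)\prec(v_j)$ if
$$\sum_i|z^*(u_i)|^2\le\sum_j|z^*(v_j)|^2\qquad\forall\,z^*\in Z^*.$$
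This relation is preserved by bounded linear maps. In a Hilbert space it implies $\sum|u_i|^2\le\sum|v_j|^2$. The linear criterion \cite[Th.~2.4]{pisier} says that $\gamma_2(S)$ is the least $C$ such that $\sum\|Su_i\|^2\le C^2\sum\|v_j\|^2$ whenever $(u_i)\prec(v_j)$. We put $h(Z)=\gamma_2(Id_Z)\in[1,\infty]$, the Banach--Mazur distance from $Z$ to a Hilbert space. Recall that $h(Z)\le\sqrt{\dim Z}$ and $h(\ell_1^d)=\sqrt d$.

We use John's theorem in the following form \cite[\S15]{TJ}. If $\dim E=d$, there are an inner product on $E$ with $|\cdot|\le\|\cdot\|$, finitely many vectors with $\|\xi_j\|=|\xi_j|=1$, and numbers $c_j>0$ such that
\begin{equation}\label{john}
\sum_jc_j=d,\qquad x=\sum_jc_j\langle x,\xi_j\rangle\xi_j,\qquad |x|^2=\sum_jc_j|\langle x,\xi_j\rangle|^2\quad\forall\,x\in E.
\end{equation}

\begin{lemma}\label{lift}
If $\dim Z\ge N$ and $\eps>0$, there are linear operators $Q:Z\to\ell_2^N$, $R:\ell_2^N\to Z$ and a finite family $(w_j)$ in $Z$ such that
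$$\|Q\|\le1,\qquad QR=Id,\qquad (Re_i)_{i=1}^N\prec(w_j),\qquad\sum_j\|w_j\|^2\le(1+\eps)N.$$
\end{lemma}

\begin{proof}
Apply \eqref{john} to an $N$-dimensional quotient $E$ of $Z$. Let $Q:Z\to(E,|\cdot|)=\ell_2^N$ be the quotient map, and let $w_j$ be liftings of $\sqrt{c_j}\,\xi_j$ of almost minimal norm. Put $Ry=\sum_j\langle y,Qw_j\rangle w_j$. Then $QR=Id$. Since $y\mapsto(\langle y,Qw_j\rangle)_j$ is an isometry into $\ell_2$, we have $\sum_i|z^*(Re_i)|^2=\|z^*R\|^2\le\sum_j|z^*(w_j)|^2$.
\end{proof}

The next lemma is a variant of the metric estimates for $\Sigma$ in \cite{segre}.

\begin{lemma}\label{align}
Let $\|x\|=\|x'\|=1$ in $X$, $\|y'\|\le\|y\|$ in $Z$, and $\rho=\pi(x\tens y-x'\tens y')$. After replacing $(x',y')$ by $(\lambda x',\bar\lambda y')$ for a suitable $|\lambda|=1$, we have
$$\|y-y'\|\le2\rho,\qquad\|x-x'\|\,\|y\|\le3\rho.$$
\end{lemma}

\begin{proof}
Let $\|x^*\|=x^*(x)=1$ and arrange that $t=x^*(x')\in[0,1]$. Then $\|y-ty'\|\le\rho$, so $(1-t)\|y'\|\le\|y\|-t\|y'\|\le\rho$. This gives the first inequality. The second follows from $(x-x')\tens y=(x\tens y-x'\tens y')-x'\tens(y-y')$.
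\end{proof}

For a vector $c$ in a Hilbert space, let $cc^*$ be the Hilbert--Schmidt operator $\langle\cdot,c\rangle c$. Define the Hilbert space valued map
$$\Psi(c)=\frac1{\sqrt2}\Big(|c|,\frac{cc^*}{|c|}\Big),\qquad\Psi(0)=0.$$
Then $|\Psi(c)|=|c|$ and $\Psi(\lambda c)=|\lambda|\Psi(c)$. The second coordinate is the well known embedding of a Hilbert space modulo unimodular scalars; see \cite{BZ,CIM}.

\begin{lemma}\label{psi}
Let $|c'|\le|c|$, $c\neq0$, and $\Delta=|\Psi(c)-\Psi(c')|$. Then:
\begin{itemize}
\item[i)] $\Delta\le|c-\lambda c'|$ whenever $|\lambda|\le1$. In particular, $\Psi$ is $1$-Lipschitz.
\item[ii)] $|c-\lambda c'|\le\sqrt2\,\Delta$ for some $|\lambda|=1$.
\item[iii)] $|P(c-c')|\le\Delta+|c-c'|\,|Pc|/|c|$ for every linear contraction $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $r=|c|$, $s=|c'|$ and $|\langle c,c'\rangle|=rst$ with $t\in[0,1]$. Then
$$\Delta^2=r^2+s^2-rs(1+t^2)=(r-s)^2+rs(1-t^2).$$
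For $|\lambda|\le1$ we have $|c-\lambda c'|^2\ge\min_{0\le\sigma\le s}(r^2-2rt\sigma+\sigma^2)$. If $rt\ge s$, this minimum is $r^2-2rst+s^2\ge\Delta^2$. Otherwise it is $r^2(1-t^2)=\Delta^2+(r-s)(s-rt^2)\ge\Delta^2$. This proves i). For ii), the minimum over $|\lambda|=1$ is $(r-s)^2+2rs(1-t)\le2\Delta^2$. For iii), write $c-c'=\nu c+v$ with $v\perp c$, and note that $|\nu|\le|c-c'|/|c|$ and $|v|^2=s^2(1-t^2)\le\Delta^2$.
\end{proof}

\section{The Comparison Constant and a First Example}

\begin{definition}
The comparison constant of $\xxx$ is
$$\kappa(\xxx)=\sup\{\,\Gamma(T)\mid\glip(f_T)\le1\,\}\in[1,\infty],$$
where $T$ runs over the multilinear operators from $\xpx$ into arbitrary Banach spaces.
\end{definition}

This constant does not depend on the order of the factors. Let
$$\tens_{\xxx}:\xpx\to X_1\ptens\dots\ptens X_n$$
be the canonical map. Since $\Gamma(T)\le\Gamma(\tens_{\xxx})\|T\|$ and $\|T\|\le\glip(f_T)$,
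\begin{equation}\label{trivial}
\kappa(\xxx)\le\sup\{\,\Gamma(T)\mid\|T\|\le1\,\}=\Gamma(\tens_{\xxx}).
\end{equation}

\subsection*{The Canonical Multilinear Map}

This map already separates the two norms. The distances $h(X_k)$ multiply in one of them, while only their maximum appears in the other.

\begin{proposition}\label{canonical}
For $\tens=\tens_{\xxx}$ we have:
\begin{itemize}
\item[i)] $\prod_kh(X_k)\le\Gamma(\tens)\le2^{(n-1)/2}\prod_kh(X_k)$.
\item[ii)] $\glip(f_\tens)\le40n^2\max_kh(X_k)$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $(x_i^k)_i\prec(s_j^k)_j$ in $X_k$ for each $k$. Changing one variable at a time, we get $(x^1_{i_1}\tens\dots\tens x^n_{i_n})\prec(s^1_{j_1}\tens\dots\tens s^n_{j_n})$. Hence every $A$ admissible for $\tens$ in \eqref{defG} satisfies
$$\prod_k\sum_i\|x_i^k\|^2\le\|A\|^2\prod_k\sum_j\|s_j^k\|^2.$$
The linear criterion gives the lower bound in i).

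For the upper bounds we may assume that all $h(X_k)$ are finite. Take Hilbertian norms with $\|\cdot\|\le|\cdot|\le h_k\|\cdot\|$ on $X_k$, where $h_k$ is arbitrarily close to $h(X_k)$. Each $u\in\Sigma-\Sigma$ lies in $E_1\tens\dots\tens E_{n-1}\tens X_n$ for some subspaces with $\dim E_k\le2$. Expanding in orthonormal bases of the $E_k$ gives $\pi(u)\le2^{(n-1)/2}|u|$. This proves i).

For ii), let $h=\max h_k$ and $\hat x=x/|x|$. If $p=r\,x^1\tens\dots\tens x^n$ with $r\ge0$ and $\|x^k\|=1$, put
$$F(p)=r\big(\Psi(x^1),\dots,\Psi(x^n),\hat x^1\tens\dots\tens\hat x^n\big).$$
This does not depend on the representation of $p$. Consider a second point $q=s\lambda\,z^1\tens\dots\tens z^n$, where $\|z^k\|=|\lambda|=1$ and $0\le s\le r$. By adjusting $\lambda$, we are free to multiply each $z^k$ by a unimodular scalar. Put $\rho=\pi(p-q)$ and $\delta=|F(p)-F(q)|$, so that $r-s\le\min(\rho,\delta)$. We will use that the radial retraction of a Hilbert space onto a ball is $1$-Lipschitz.

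First choose the $z^k$ by Lemma \ref{align}, so that $r\|x^k-z^k\|\le3\rho$. Then $r|\hat x^k-\hat z^k|\le3h\rho$ and
$$|r-s\lambda|=\pi(r\,z^1\tens\dots\tens z^n-q)\le(3n+1)\rho.$$
The last coordinate of $F(p)-F(q)$ therefore has norm at most $7nh\rho$. Each of the others has norm at most $r|x^k-z^k|+(r-s)|z^k|\le4h\rho$. Thus $\delta\le8nh\rho$.

Next choose the $z^k$ by Lemma \ref{psi} ii), so that $|rx^k-sz^k|\le\sqrt2\delta$. Then $s\|x^k-z^k\|\le(1+\sqrt2)\delta$ and $s|\hat x^k-\hat z^k|\le\sqrt2\delta$. The last coordinate of $F$ now gives $|r-s\lambda|\le(1+\sqrt2n)\delta$. Consequently,
$$\rho\le|r-s\lambda|+s\sum_k\|x^k-z^k\|\le5n\delta,$$
and ii) follows.
\end{proof}

\section{Kwapie\'n Type Characterizations}

We begin with a simple reduction of \eqref{FG}, valid for all spaces.

\begin{proposition}\label{reduced}
$\Gamma(T)$ is the least $C\in[0,\infty]$ such that
\begin{equation}\label{red}
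\sum_i\|\widetilde Tu_i\|^2\le C^2\sum_j\pi(s_j)^2
\end{equation}
whenever $u_i\in\Sigma-\Sigma$, $s_j\in\Sigma$ and $(u_i)\prec(s_j)$.
\end{proposition}

\begin{proof}
By \cite[Th.~3.3]{FG}, it is enough to deduce \eqref{FG} from \eqref{red}. Given a nonzero $v\in\Sigma-\Sigma$, write $v=\sum_l\lambda_lv_l$ with $v_l\in\Sigma$, $\pi(v_l)=1$, $\lambda_l>0$ and $\lambda=\sum\lambda_l\le(1+\eps)\pi(v)$. The Cauchy--Schwarz inequality gives $(v)\prec(\sqrt{\lambda\lambda_l}\,v_l)_l$, and the squared norms of the latter family add up to $\lambda^2$. Apply this to each $s_j-t_j$ and let $\eps\to0$.
\end{proof}

When all the factors but one are finite dimensional, it suffices to test sequences that vary in a single variable.

\begin{theorem}\label{onevariable}
Every bounded multilinear $T:\xpx\to Y$ satisfies $\gamma^k(T)\le\glip(f_T)$ for all $k$. If $d_k=\dim X_k<\infty$ for $k<n$, then
$$\Gamma(T)\le\gamma_2(\widetilde T)\le\sqrt{d_1\cdots d_{n-1}}\;\gamma^n(T).$$
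\end{theorem}

\begin{proof}
Fixing norm one vectors in the other variables identifies $X_k$ isometrically with a subset of $\Sigma$, on which $f_T$ is a linear operator $S$. Let $F$ be as in \eqref{defL}, and let $E\subset X_k$ be finite dimensional. By Rademacher's theorem \cite[Prop.~6.41]{BL}, $F|_E$ has a real linear derivative $D$ at some point, and $\|Sx\|\le|Dx|\le Lip(F)\|x\|$ on $E$. In the complex case, replace $|Dx|$ by $\big((|Dx|^2+|D(ix)|^2)/2\big)^{1/2}$, which is a complex Hilbertian seminorm with the same bounds. Thus $\gamma_2(S|_E)\le Lip(F)$, and the linear criterion gives $\gamma_2(S)\le Lip(F)$.

Now let $C>\gamma^n(T)$ and apply \eqref{john} in each $X_k$, $k<n$. For $j=(j_1,\dots,j_{n-1})$, put
\begin{gather*}
c_j=\prod_{k<n}c^k_{j_k},\qquad T_j=T(\xi^1_{j_1},\dots,\xi^{n-1}_{j_{n-1}},\cdot),\\
P_j(x^1\tens\dots\tens x^n)=\Big(\prod_{k<n}\langle x^k,\xi^k_{j_k}\rangle\Big)x^n.
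\end{gather*}
Then $\widetilde T=\sum_jc_jT_jP_j$ and $\sum_jc_j=d_1\cdots d_{n-1}$. Choose linear operators $A_j$ from $X_n$ into Hilbert spaces with $\|T_jx\|\le|A_jx|\le C\|x\|$, and set $\widetilde Au=(\sqrt{c_j}A_jP_ju)_j$. The last identity in \eqref{john} gives $\|A\|\le C$. By the Cauchy--Schwarz inequality, $\|\widetilde Tu\|\le\sqrt{d_1\cdots d_{n-1}}\,|\widetilde Au|$ for every tensor $u$.
\end{proof}

The differences on the left of \eqref{red} cannot be removed, even at the cost of a constant.

\begin{proposition}
There are bilinear operators $T$ on finite dimensional spaces, with $\Gamma(T)$ arbitrarily large, that satisfy \eqref{red} with $C=1$ whenever $u_i,s_j\in\Sigma$ and $(u_i)\prec(s_j)$.
\end{proposition}

\begin{proof}
We use an unextendible product basis from \cite{UPB}. Let $a_i,b_i\in\ell_2^3$, $1\le i\le5$, be the normalizations of the vectors in the pairs
\begin{gather*}
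(e_1,\,e_1-e_2),\quad(e_1-e_2,\,e_3),\quad(e_3,\,e_2-e_3),\quad(e_2-e_3,\,e_1),\\
(e_1+e_2+e_3,\,e_1+e_2+e_3).
\end{gather*}
The five tensors $a_i\tens b_i$ and
$$v=\tfrac12\big(e_1\tens(e_1+e_2)-e_3\tens(e_2+e_3)\big)$$
are orthonormal. Any three of the $a_i$, and any three of the $b_i$, are linearly independent. Hence no nonzero $x\tens y$ is orthogonal to all the $a_i\tens b_i$. By compactness, there is $\sigma>0$ such that
\begin{equation}\label{upb}
\sigma^2|\langle x\tens y,v\rangle|^2\le\sigma^2|x|^2|y|^2\le\sum_{i=1}^5|\langle x,a_i\rangle\langle y,b_i\rangle|^2.
\end{equation}

Let $E=(\ell_2^3)^{\tens m}$. For $s\in\{1,\dots,5\}^m$ put $a_s=a_{s_1}\tens\dots\tens a_{s_m}$, and define $b_s$ likewise. Let $X_1$ be $E$ with the norm $(5^{-m}\sum_s|\langle x,a_s\rangle|^4)^{1/4}$, and define $X_2$ in the same way from the $b_s$. The $\ell_2$-valued operator
$$A(x,y)=5^{-m/2}\big(\langle x,a_s\rangle\langle y,b_s\rangle\big)_s$$
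has norm at most one on $X_1\times X_2$.

In $E\tens E=(\ell_2^3\tens\ell_2^3)^{\tens m}$, let $\mathcal U$ consist of the products with $v$ in one position and some $a_i\tens b_i$ in each of the others. It is an orthonormal set of $m5^{m-1}$ elements of $\Sigma-\Sigma$. Define
$$T(x,y)=\sigma5^{-m/2}\big(\langle x\tens y,u\rangle\big)_{u\in\mathcal U}\in\ell_\infty^{\mathcal U}.$$
Given $u\in\mathcal U$, contract $x$ and $y$ with the vectors $a_i$ and $b_i$ that occur in $u$, and apply \eqref{upb} in the remaining position. This gives $\|T(x,y)\|\le|A(x,y)|$, and hence \eqref{red} with $C=1$ for decomposable $u_i$.

On the other hand, let $B$ be admissible for $T$ in \eqref{defG}. If $g,g'$ are independent vectors in $E$ with independent real standard Gaussian coordinates, then $\mathbb E\|g\|_{X_1}^4=\mathbb E\|g'\|_{X_2}^4=3$. Therefore
$$\frac{\sigma^2m}5\le\sum_{u\in\mathcal U}|\widetilde Bu|^2\le\|\widetilde B\|_{HS}^2=\mathbb E|B(g,g')|^2\le3\|B\|^2.$$
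So $\Gamma(T)\ge\sigma\sqrt{m/15}$.
\end{proof}

\section{Lipschitz Factorization along Almost Orthogonal Planes}

A finite family of linear isometries $J_\alpha:\ell_2^2\to H$, $\alpha\in\Lambda$, into a Hilbert space is called $\mu$-\emph{incoherent} if $\|J_\alpha^*J_\beta\|\le\mu$ for $\alpha\ne\beta$. In the next theorem it is essential that $\mu$ does not depend on the size of $\Lambda$. To keep the constant close to one, we separate large and small projections by a slow rotation, in the spirit of the logarithmic spirals of \cite{OO}.

\begin{theorem}\label{planes}
For every $m\in\mathbb N$ and $\eps>0$ there is $\mu>0$ with the following property. Let $X$ be a Banach space and let $(J_\alpha)_{\alpha\in\Lambda}$ be $\mu$-incoherent. Let $(\fhi_\alpha)_{\alpha\in\Lambda}$ be bilinear forms on $X\times\ell_2^2$ of norm at most one, of which at most $m$ are distinct. Then
$$S:X\times H\to\ell_\infty^\Lambda,\qquad S(x,y)=\big(\fhi_\alpha(x,J_\alpha^*y)\big)_\alpha,$$
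satisfies $\glip(f_S)\le1+\eps$.
\end{theorem}

\begin{proof}
Fix $0<\eta<1/2$, to be chosen at the end in terms of $m$ and $\eps$, and put
$$\tau=\eta^2e^{-2/\eta},\qquad M=\lceil2/\tau^2\rceil,\qquad\theta=\eta^2/4,\qquad\mu=\theta/(2M).$$
Write $z_\alpha=J_\alpha^*z$ for $z\in H$. If $I\subset\Lambda$ has at most $2M$ elements, then
\begin{equation}\label{gram}
\bigg|\,\Big|\sum_{\alpha\in I}J_\alpha\xi_\alpha\Big|^2-\sum_{\alpha\in I}|\xi_\alpha|^2\bigg|\le\theta\sum_{\alpha\in I}|\xi_\alpha|^2,
\qquad\sum_{\alpha\in I}|z_\alpha|^2\le(1+\theta)|z|^2.
\end{equation}
The first inequality follows by expanding the square, and the second by taking adjoints. Since $M\tau^2\ge2$, the set
$$I(y)=\{\,\alpha\mid|y_\alpha|>\tau|y|\,\}$$
has fewer than $M$ elements for every $y\in H$.

\smallskip\noindent\emph{Step 1: definition of the map.}
Consider the short arc of the unit circle of $\mathbb R^2$ from $\omega_0=(0,1)$ to $\omega_1=(\sqrt{1-\eta^2},\eta)$. Its length is less than $2$. Let $\omega(t)=\omega_0$ for $0\le t\le\tau$ and $\omega(t)=\omega_1$ for $t\ge\eta^2$. In between, let $\omega$ traverse the arc at constant speed with respect to $\log t$. Then
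\begin{equation}\label{slow}
|\omega(s)-\omega(t)|\le\eta\,|\log(s/t)|\qquad\forall\,s,t>0.
\end{equation}

By a \emph{weight} we mean a family $w=(w_\alpha)_{\alpha\in\Lambda}$ of points $w_\alpha=(a_\alpha,b_\alpha)$ of the arc, at most $2M$ of which differ from $\omega_0$. For a weight $w$, define the linear operator
$$C_wz=z-\sum_\alpha(1-b_\alpha)J_\alpha z_\alpha.$$
Since $(1-b_\alpha)^2-2(1-b_\alpha)=-a_\alpha^2$, expansion and \eqref{gram} give
\begin{equation}\label{energy}
\Big|\,|C_wz|^2+\sum_\alpha a_\alpha^2|z_\alpha|^2-|z|^2\Big|\le2\theta|z|^2.
\end{equation}
We also have
\begin{equation}\label{Cw}
|C_wz|\ge\frac\eta2|z|,\qquad|J_\alpha^*C_wz-b_\alpha z_\alpha|\le\theta|z|\quad\forall\,\alpha\in\Lambda.
\end{equation}
Indeed, the first inequality follows from \eqref{gram}, \eqref{energy} and
$$1-2\theta-(1-\eta^2)(1+\theta)\ge\eta^2-3\theta=\eta^2/4.$$
In the second, the difference is a sum of at most $2M$ terms of norm at most $\mu|z|$.

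On the decomposable tensors of $X\tens H$ define the Hilbert space valued map
$$F_w(x\tens y)=\Big(\big(a_\alpha\fhi_\alpha(x,y_\alpha)\big)_\alpha\,,\ \|x\|\,\Psi(C_wy)\Big),$$
where the first coordinate carries the norm of $\ell_2^\Lambda$. For $y\ne0$, the family $w(y)=(\omega(|y_\alpha|/|y|))_\alpha$ is a weight. Put
$$F(x\tens y)=F_{w(y)}(x\tens y),\qquad F(0)=0.$$
These maps are well defined because $\Psi(\lambda c)=|\lambda|\Psi(c)$ and $w(\lambda y)=w(y)$ for $\lambda\neq0$.

Fix distinct decomposable tensors $p,q$ with $\pi(q)\le\pi(p)$, and let $\rho=\pi(p-q)$. Write $p=x\tens y$ and $q=x'\tens y'$ as in the conclusion of Lemma \ref{align}. If $q=0$, take $x'=x$ and $y'=0$.

\smallskip\noindent\emph{Step 2: one weight serves for both points.}
We find a weight $w$ such that
\begin{equation}\label{freeze}
|F(p)-F_w(p)|\le8\eta\rho,\qquad|F(q)-F_w(q)|\le8\eta\rho.
\end{equation}
If $y'=0$, take $w=w(y)$. Otherwise, let $w_\alpha=w_\alpha(y)$ if $|y_\alpha|\ge|y'_\alpha|$, and $w_\alpha=w_\alpha(y')$ if not. The families $w$, $w(y)$ and $w(y')$ all equal $\omega_0$ outside $I=I(y)\cup I(y')$, so $w$ is a weight. Put $\nu_\alpha=\min(|y_\alpha|,|y'_\alpha|)$. Since $\Psi$ is $1$-Lipschitz, \eqref{gram} shows that both left sides in \eqref{freeze} are at most
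$$\Big(2\sum_{\alpha\in I}\nu_\alpha^2\,|w_\alpha(y)-w_\alpha(y')|^2\Big)^{1/2}.$$
By \eqref{slow} and the inequality $\min(s,t)|\log(s/t)|\le|s-t|$,
$$\nu_\alpha|w_\alpha(y)-w_\alpha(y')|\le\eta\Big(|y_\alpha-y'_\alpha|+|y'_\alpha|\frac{|y-y'|}{|y'|}\Big);$$
this is trivial when $\nu_\alpha=0$. Using \eqref{gram} once more, we obtain the bound $4\eta|y-y'|\le8\eta\rho$.

\smallskip\noindent\emph{Step 3: the upper estimate.}
Keep this weight, and put $c=C_wy$, $c'=C_wy'$ and $\Delta=|\Psi(c)-\Psi(c')|$. Let $x^*$ be a norm one functional with $x^*(x)=1$ if $|c|\ge|c'|$, and with $x^*(x')=1$ otherwise. Lemma \ref{psi} i) gives $\Delta\le|x^*(x)c-x^*(x')c'|$. By \eqref{energy}, the bilinear operator
$$B(\xi,z)=\Big(\big(a_\alpha\fhi_\alpha(\xi,z_\alpha)\big)_\alpha\,,\ x^*(\xi)C_wz\Big)$$
has norm at most $\sqrt{1+2\theta}$ on $X\times H$. Hence
\begin{equation}\label{up}
|F_w(p)-F_w(q)|\le|\widetilde B(p-q)|\le(1+\eta)\rho.
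\end{equation}

\smallskip\noindent\emph{Step 4: the lower estimate.}
Fix $\alpha\in\Lambda$ and let $D=|\fhi_\alpha(x,y_\alpha)-\fhi_\alpha(x',y'_\alpha)|$, so that $D\le\rho$. We claim that
\begin{equation}\label{claim}
b_\alpha D\le\Delta+14\eta\rho.
\end{equation}
This is clear if $w_\alpha=\omega_1$, since then $b_\alpha=\eta$. Otherwise, the choice of $w$ and $|y'|\le|y|$ imply $|y_\alpha|,|y'_\alpha|\le\eta^2|y|$. By \eqref{energy} and \eqref{Cw},
$$|J_\alpha^*c|,\ |J_\alpha^*c'|\le\tfrac54\eta^2|y|,\qquad\max(|c|,|c'|)\ge\tfrac\eta2|y|,\qquad|c-c'|\le4\rho.$$
Lemma \ref{psi} iii), applied with the longer of $c,c'$ in the first place, yields $|J_\alpha^*(c-c')|\le\Delta+10\eta\rho$. Thus $b_\alpha|y_\alpha-y'_\alpha|\le\Delta+11\eta\rho$ by \eqref{Cw}. Since
$$D\le\|x-x'\|\,|y_\alpha|+|y_\alpha-y'_\alpha|\le3\eta^2\rho+|y_\alpha-y'_\alpha|,$$
we obtain \eqref{claim}. As $a_\alpha^2+b_\alpha^2=1$, it follows that
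\begin{equation}\label{down}
D\le(a_\alpha^2D^2+\Delta^2)^{1/2}+14\eta\rho\le|F_w(p)-F_w(q)|+14\eta\rho.
\end{equation}

\smallskip\noindent\emph{Step 5: removal of the additive error.}
Put $\delta=30\eta$. By \eqref{freeze}, \eqref{up} and \eqref{down}, all decomposable $p,q$ satisfy
$$\|\widetilde S(p-q)\|-\delta\,\pi(p-q)\le|F(p)-F(q)|\le(1+\delta)\,\pi(p-q).$$
The forms $\fhi_\alpha$ all factor through one quotient of $X$ of dimension at most $2m$, and it suffices to prove the theorem for this quotient. So we may assume from the start that $\dim X\le2m$. Proposition \ref{canonical} i) then provides a linear map $L$ into a Hilbert space with
$$\pi(p-q)\le|L(p-q)|\le3\sqrt m\,\pi(p-q).$$
For $F'=(F,\sqrt\delta L)$, the Cauchy--Schwarz inequality gives $\|\widetilde S(p-q)\|\le\sqrt{1+\delta}\,|F'(p)-F'(q)|$. Therefore
$$\glip(f_S)^2\le(1+\delta)\big((1+\delta)^2+9m\delta\big),$$
which is at most $(1+\eps)^2$ if $\eta$ is small enough.
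\end{proof}

In high dimensions, incoherent families can also be equidistributed.

\begin{lemma}\label{random}
Given $m\in\mathbb N$ and $\mu,\eps>0$, there are $N,K\in\mathbb N$ and a $\mu$-incoherent family $J_{ij}:\ell_2^2\to\ell_2^N$, $i\le m$, $j\le K$, such that
\begin{equation}\label{iso}
\frac1K\sum_{j=1}^K|G_1J_{ij}e_1+G_2J_{ij}e_2|^2\le\frac{1+\eps}N\big(\|G_1\|_{HS}^2+\|G_2\|_{HS}^2\big)
\end{equation}
for every $i$ and all linear operators $G_1,G_2$ from $\ell_2^N$ into a Hilbert space.
\end{lemma}

\begin{proof}
Take $K=N^3$, and choose the orthonormal pairs $v_{ij}=(J_{ij}e_1,J_{ij}e_2)\in\ell_2^{2N}$ independently and uniformly. Independent uniform unit vectors satisfy $\mathbb P(|\langle g,g'\rangle|>t)\le4e^{-cNt^2}$, with $c>0$ absolute. Hence incoherence fails with probability at most $16(mK)^2e^{-cN\mu^2/4}$.

By symmetry, $\mathbb E\,v_{ij}v_{ij}^*=Id/N$. Since $|v_{ij}|^2=2$, independence gives
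$$\mathbb E\,\Big\|\frac1K\sum_jv_{ij}v_{ij}^*-\frac{Id}N\Big\|_{HS}^2\le\frac4K.$$
So, outside a set of probability at most $4m/(\eps^2N)$, we have $K^{-1}\sum_jv_{ij}v_{ij}^*\le(1+\eps)Id/N$ for all $i$. This implies \eqref{iso}, on taking the trace against $G^*G$ with $G=(G_1\ G_2)$. Both exceptional probabilities tend to zero as $N\to\infty$.
\end{proof}

\section{Optimality and the Metric Case}

In this section $X=X_1\ptens\dots\ptens X_{n-1}$. The two results of Section 4 combine as follows.

\begin{proposition}\label{transfer}
For every $m\in\mathbb N$ and $\eps>0$ there is $N=N(m,\eps)$ with the following property. Suppose that $\dim X_n\ge N$. Let
$$u_i=x_{i1}\tens e_1+x_{i2}\tens e_2\in X\tens\ell_2^2,\qquad i\le m,$$
be differences of decomposable tensors of $X_1\tens\dots\tens X_{n-1}\tens\ell_2^2$, and let $(x_{il})_{i,l}\prec(s_r)_r$ in $X$. Then there is a multilinear $T:\xpx\to\ell_\infty^\Lambda$, with $\Lambda$ finite, such that
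$$\glip(f_T)\le1+\eps,\qquad\sum_i\pi(u_i)^2\le(1+\eps)^2\,\Gamma(T)^2\sum_r\|s_r\|^2.$$
\end{proposition}

\begin{proof}
Take $\mu$ from Theorem \ref{planes}, then $N$, $K$ and $(J_{ij})$ from Lemma \ref{random}, and finally $Q$ and $R$ from Lemma \ref{lift} for $Z=X_n$. Choose bilinear forms $\fhi_i$ on $X\times\ell_2^2$ with $\|\fhi_i\|\le1$ and $\widetilde\fhi_i(u_i)=\pi(u_i)$. Define
$$T(x^1,\dots,x^n)=\big(\fhi_i(x^1\tens\dots\tens x^{n-1},J_{ij}^*Qx^n)\big)_{i\le m,\,j\le K}.$$
The map $Id\tens Q$ is a contraction from $\Sigma$ into the decomposable tensors of $X\ptens\ell_2^N$. Hence $\glip(f_T)\le1+\eps$ by Theorem \ref{planes}.

Let $A$ be admissible for $T$ in \eqref{defG}. For $x\in X$, let $G(x)$ be the operator $y\mapsto\widetilde A(x\tens Ry)$ on $\ell_2^N$. It depends linearly on $x$, and Lemma \ref{lift} gives
$$\|G(x)\|_{HS}^2\le(1+\eps)N\|A\|^2\|x\|^2.$$
The tensor $u_{ij}=(Id\tens RJ_{ij})u_i$ belongs to $\Sigma-\Sigma$. Since $J_{ij}^*QRJ_{ij}=Id$, the $(i,j)$ coordinate of $\widetilde Tu_{ij}$ is $\pi(u_i)$. Consequently,
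$$\pi(u_i)\le|\widetilde Au_{ij}|=|G(x_{i1})J_{ij}e_1+G(x_{i2})J_{ij}e_2|.$$
Square this, average over $j$ using \eqref{iso}, and sum over $i$. We obtain
\begin{align*}
\sum_i\pi(u_i)^2&\le\frac{1+\eps}N\sum_{i,l}\|G(x_{il})\|_{HS}^2\le\frac{1+\eps}N\sum_r\|G(s_r)\|_{HS}^2\\
&\le(1+\eps)^2\|A\|^2\sum_r\|s_r\|^2.
\end{align*}
It remains to take the infimum over $A$.
\end{proof}

\begin{theorem}\label{lower}
If $X_n$ is infinite dimensional and $H$ is a Hilbert space with $\dim H\ge2$, then
$$\kappa(\xxx)\ge\Gamma(\tens_{X_1,\dots,X_{n-1},H})\ge\prod_{k<n}h(X_k).$$
Operators into finite dimensional $\ell_\infty$ spaces suffice for this bound. If, in addition, $X_n$ is a Hilbert space, then
$$\kappa(\xxx)=\Gamma(\tens_{\xxx})=\sup\{\,\Gamma(T)\mid\|T\|\le1\,\}.$$
\end{theorem}

\begin{proof}
Let $0<C<\Gamma(\tens_{X_1,\dots,X_{n-1},H})$. By Proposition \ref{reduced}, there are differences $v_1,\dots,v_m$ of decomposable tensors of $X_1\tens\dots\tens X_{n-1}\tens H$, vectors $s_r\in X$ and unit vectors $y_r\in H$ such that
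$$(v_i)\prec(s_r\tens y_r),\qquad\sum_i\pi(v_i)^2>C^2\sum_r\|s_r\|^2.$$
Write $v_i=x_{i1}\tens f_{i1}+x_{i2}\tens f_{i2}$ with $f_{i1},f_{i2}$ orthonormal. Applying the operators $x^*\tens Id:X\ptens H\to H$ to the domination above, we get $(x_{il})\prec(s_r)$.

Let $u_i=x_{i1}\tens e_1+x_{i2}\tens e_2$. Each of $u_i$ and $v_i$ is the image of the other under a contraction acting on the last factor. So $u_i$ is a difference of decomposable tensors and $\pi(u_i)=\pi(v_i)$. Proposition \ref{transfer} now gives $T$ with $\glip(f_T)\le1+\eps$ and $\Gamma(T)\ge C/(1+\eps)$. This proves the first inequality. The second is Proposition \ref{canonical} i). For the last assertion, take $H=X_n$ and use \eqref{trivial}.
\end{proof}

\begin{corollary}\label{sharp}
If $\dim X_k=d_k<\infty$ for $k<n$, then $\kappa(\xxx)\le\sqrt{d_1\cdots d_{n-1}}$. For every infinite dimensional $Z$,
$$\kappa(\ell_1^{d_1},\dots,\ell_1^{d_{n-1}},Z)=\sqrt{d_1\cdots d_{n-1}}.$$
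Moreover, for all finite $d_1\le\dots\le d_n$,
$$\kappa(\ell_1^{d_1},\dots,\ell_1^{d_n})\ge\frac{\sqrt{d_1\cdots d_{n-1}}}{40n^2}.$$
\end{corollary}

\begin{proof}
The upper bound is Theorem \ref{onevariable}. The two lower bounds follow from Theorem \ref{lower} and Proposition \ref{canonical}, respectively, since $h(\ell_1^d)=\sqrt d$.
\end{proof}

\subsection{Coincidence of the Classes}

We can now decide Question 2 of \cite{FG} for every domain.

\begin{theorem}\label{dichotomy}
The following are equivalent:
\begin{itemize}
\item[i)] Every $X_k$ is isomorphic to a Hilbert space, or at most one $X_k$ is infinite dimensional.
\item[ii)] Every multilinear $T$ on $\xpx$ with $\max_k\gamma^k(T)<\infty$ has $\Gamma(T)<\infty$.
\item[iii)] Every multilinear $T$ on $\xpx$ with $\glip(f_T)<\infty$ has $\Gamma(T)<\infty$.
\item[iv)] Every compact multilinear $T:\xpx\to c_0$ with $\glip(f_T)<\infty$ has $\Gamma(T)<\infty$.
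\end{itemize}
\end{theorem}

\begin{proof}
In the first case of i), every bounded operator has finite $\Gamma$ norm, by \eqref{trivial} and Proposition \ref{canonical}; for Hilbert spaces this was noted in \cite{FG}. In the second case, Theorem \ref{onevariable} applies after reordering. So i) implies ii). The first assertion of Theorem \ref{onevariable} shows that ii) implies iii), and iv) is a particular case of iii).

Suppose that i) fails. After reordering, $h(X_1)=\infty$ and $X_n$ is infinite dimensional. By Theorem \ref{lower}, there are operators $T_j:\xpx\to\ell_\infty^{\Lambda_j}$, with $\Lambda_j$ finite, such that $\glip(f_{T_j})<2^{-j}$ and $\Gamma(T_j)\ge j$. Since $\|T_j\|\le2^{-j}$, the operator $T=(T_j)_j$ is compact with values in $c_0$. Choose $F_j$ as in \eqref{defL} with $Lip(F_j)\le2^{-j}$ and $F_j(0)=0$. The map $(F_j)_j$ into the Hilbert sum shows that $\glip(f_T)\le1$. However, $\Gamma(T)\ge\sup_j\Gamma(T_j)=\infty$, so iv) fails.
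\end{proof}

\subsection{Coincidence of the Norms}

Question 1 of \cite{FG} asks whether $\kappa(\xxx)=1$.

\begin{corollary}\label{isometric}
For every $\eps>0$ there is $N$, depending only on $\eps$, such that $\kappa(\xxx)\ge\sqrt2-\eps$ whenever $\dim X_1\ge2$ and $\dim X_n\ge N$. Consequently:
\begin{itemize}
\item[i)] If $X_n$ is infinite dimensional, then $\kappa(\xxx)=1$ if and only if all the other factors are one dimensional.
\item[ii)] $\kappa(\ell_2,\ell_2)=\sqrt2$, and $\kappa(E,Z)=\sqrt2$ whenever $\dim E=2$ and $\dim Z=\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Lemma \ref{lift} to $X_1$, with dimension $2$ and error $\delta$. Let $t$ be a tensor product of norm one vectors of $X_2,\dots,X_{n-1}$, omitted if $n=2$, and put
$$u=Re_1\tens t\tens e_1+Re_2\tens t\tens e_2.$$
Applying $Q$ and a norming functional of $t$ maps $u$ to $e_1\tens e_1+e_2\tens e_2$, so $\pi(u)\ge2$. Also, $(Re_l\tens t)_l\prec(w_j\tens t)_j$ and $\sum\|w_j\|^2\le2(1+\delta)$. If $\dim X_n\ge N(1,\delta)$, Proposition \ref{transfer} gives $\kappa(\xxx)\ge\sqrt2\,(1+\delta)^{-5/2}$. The upper bounds in i) and ii) come from Corollary \ref{sharp}, \eqref{trivial} and Proposition \ref{canonical} i).
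\end{proof}

Some condition on the dimension of $X_n$ is needed here.

\begin{proposition}
Over the reals, $\kappa(\ell_2^2,\ell_2^2)=1$.
\end{proposition}

\begin{proof}
Regard tensors as $2\times2$ matrices, and let $F$ be as in \eqref{defL} with $Lip(F)\le1$. We claim that
$$\|\widetilde Tu\|^2+\|\widetilde Tv\|^2\le|u|^2+|v|^2\qquad\text{if }\det u=1,\ \det v=-1.$$
Rotations of the pair $(u,v)$ preserve the sum of the determinants, and a quarter turn interchanges them. So some rotation produces a pair $s_1=x\tens y$, $s_2=x'\tens y'$. Both are tangent to $\Sigma$ at $x\tens y'$. If $F$ has a derivative $D$ at this point, then $\|\widetilde Tz\|\le|Dz|\le\pi(z)$ on the tangent space, and
$$\|\widetilde Tu\|^2+\|\widetilde Tv\|^2\le|Ds_1|^2+|Ds_2|^2\le|s_1|^2+|s_2|^2=|u|^2+|v|^2.$$
The derivative exists for almost every $(x,y')$. The claim follows by continuity, keeping $x'$, $y$ and the rotation fixed.

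By the claim, there is $t\in\mathbb R$ with
$$\sup_{\det u=1}\big(\|\widetilde Tu\|^2-|u|^2\big)\le t\le\inf_{\det v=-1}\big(|v|^2-\|\widetilde Tv\|^2\big).$$
By homogeneity and continuity, $\|\widetilde Tu\|^2\le|u|^2+t\det u$ for all $u$. The right side is thus a nonnegative quadratic form, and it equals $\pi(u)^2$ on $\Sigma$. Hence $\Gamma(T)\le1$.
\end{proof}

We have not determined the full list of domains with $\kappa(\xxx)=1$. By Corollary \ref{isometric}, the only undecided ones have all their dimensions bounded by an absolute constant.

\end{document}
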